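\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Triangular factorization]
{Triangular factorization of Wiener--Hopf operators and Haar multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper is concerned with the question of which positive operators on $L^2$ admit triangular
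factorization. We prove that all positive invertible Wiener--Hopf operators with matrix or operator
valued symbols do, extending Bessonov's solution of Sakhnovich's problem beyond the scalar case.
We also find a necessary and sufficient condition for level dependent Haar multipliers, which yields
non-factorable operators in closed form. Both results come from estimates for the bracket of the
innovating martingale.
\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{Factorization problem}
Every positive definite matrix is the product of a lower triangular matrix and its adjoint. The
continuous counterpart of this fact is much more delicate. Fix $T\in(0,\infty]$ and a separable
complex Hilbert space $\cE$ of dimension $d\in\{1,2,\dots,\infty\}$. For $t\le T$ we regard
$L^2_t:=L^2((0,t);\cE)$ as a subspace of $L^2_T$ and denote by $P_t$ the orthogonal projection
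onto it. Let $S$ be a self-adjoint operator on $L^2_T$ such that
\begin{equation}\label{ab}
aI\le S\le bI,\qquad 0<a\le b<\infty,
\end{equation}
and set $\kappa:=b/a$. The operator $S$ is called \emph{factorable} if there is a bounded and
boundedly invertible operator $A$ with
\begin{equation}\label{fact}
S=A^*A\quad\text{and}\quad AL^2_t=L^2_t,\quad t\in(0,T).
\end{equation}

Gohberg and Krein \cite{GK70} proved that $S$ is factorable if $S-I$ belongs to the Macaev ideal,
which contains all the Schatten classes. Whether \eqref{ab} alone suffices remained unknown until
Larson \cite{L85} showed that it does not, even if $S-I$ is compact and has small norm. In the same
paper he solved Ringrose's problem, by showing that a similarity can change the multiplicity of a
nest of subspaces. His argument rests on Andersen's theorem on approximate unitary equivalence of
nests \cite{A80}, see \cite{D88} for an account. It gives neither an operator in closed form nor a
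test that can be applied to a given operator.

This leaves two concrete questions, pursued by Sakhnovich \cite{S94}, \cite{S12}:
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item is every Wiener--Hopf operator satisfying \eqref{ab} factorable?
\item can a non-factorable operator be written down explicitly?
\end{enumerate}
Here we call $S$ a \emph{Wiener--Hopf operator} if it is invariant under the translations
$\tau_hf(s):=f(s-h)$, in the sense that
\begin{equation}\label{WH}
\langle S\tau_hf,\tau_hf\rangle=\langle Sf,f\rangle,\qquad h\in(0,T),\quad f\in L^2_{T-h}.
\end{equation}
The basic example is
$\langle Sf,f\rangle=\int_{\mathbb R}\langle w(\omega)\widehat f(\omega),\widehat f(\omega)\rangle d\omega$,
where the symbol $w$ is a measurable operator valued function with $aI\le w\le bI$.

A scalar Wiener--Hopf operator was proposed in \cite{S12} as an answer to (ii). However, Bessonov
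proved that for $d=1$ the answer to (i) is positive, first for real operators \cite{B18} and then
in general \cite{B19}, so that this example is in fact factorable. His proofs use the spectral
theory of $2\times 2$ canonical systems. To the best of our knowledge, question (i) has been open
for all $d\ge 2$, and question (ii) has been left without an answer.

\subsection{Innovation approach}
If $S$ is the covariance operator of a Gaussian noise $dV$, then \eqref{fact} says that $V$ has
a canonical representation, driven by a Brownian motion (see, e.g., \cite{HH93}).
In operator terms, let $S_t$ be the compression of $S$ to $L^2_t$. Then
$$
E_t:=S^{1/2}S_t^{-1}P_tS^{1/2}
$$
is the orthogonal projection onto $S^{1/2}L^2_t$. These projections increase from $0$ to $I$ and
are strongly continuous in $t$, so they define a spectral measure $E$ without atoms. The
substitution $A=US^{1/2}$ shows that $S$ is factorable if and only if $UE_tU^*=P_t$ for a unitary
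$U$ and all $t$. A spectral measure is determined up to unitary equivalence by its maximal type and
multiplicity function (see, e.g., Chapter 7 in \cite{BS87}), and therefore
\begin{equation}\label{crit}
\begin{gathered}
\text{$S$ is factorable if and only if $E$ is absolutely continuous}\\
\text{and has multiplicity $d$ at almost every $t\in(0,T)$.}
\end{gathered}
\end{equation}

We will probe $E$ by means of the equation
\begin{equation}\label{geq}
\big(S_t\,g(\cdot,t)x\big)(s)=x,\qquad 0<s<t,\quad x\in\cE,
\end{equation}
and the operator valued function
$$
m(t)x:=\int_0^t g(s,t)x\,ds .
$$
In the probabilistic setting $\int_0^tg(s,t)^*dV_s$ is a martingale and $m$ is its quadratic
variation, so we call $m$ the \emph{bracket}. For $T<\infty$ let $\one:\cE\to L^2_T$ be the
embedding of $\cE$ as constant functions and put $u:=S^{-1/2}\one$. Then
\begin{equation}\label{mE}
E_tu=S^{1/2}g(\cdot,t)\quad\text{and}\quad m(t)=u^*E_tu .
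\end{equation}
Thus $m$ defines a nonnegative measure, with $m(\Delta)=m(t)-m(s)$ for $\Delta=(s,t]$.
More generally, for any $h\in L^2_T$,
\begin{equation}\label{sup}
\|E_tS^{-1/2}h\|^2=\langle S_t^{-1}P_th,P_th\rangle
=\sup_{0\ne f\in L^2_t}\frac{|\langle f,h\rangle|^2}{\langle Sf,f\rangle}.
\end{equation}

Our starting point is an observation made by Chigansky and Kleptsyna in their study of drift
estimation for the mixed fractional Ornstein--Uhlenbeck process. By Lemma 2.1 in \cite{ChK},
integration in time, rewritten in terms of the innovating martingale, has the kernel
\begin{equation}\label{psi}
\psi(s,t)=\frac12\Big(\frac1{m'(s)}+\frac1{m'(t)}\Big).
\end{equation}
This kernel has rank two and involves nothing but the bracket. Consequently their problem reduces
to a Riccati equation and to estimates for $m'$, and no formula for $g(s,t)$ is needed. In their
model the existence of $m'$ is known in advance from \cite{CCK}. We use the same structure in the
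opposite direction: it persists with no regularity at all, and it forces $m'$ to exist.

\subsection{The main results}
The first theorem answers question (i).

\begin{thm}\label{thm1}
For any $d\le\infty$ and $T\le\infty$, every Wiener--Hopf operator satisfying \eqref{ab} is
factorable. If $d<\infty$, the bracket is locally absolutely continuous, its derivative is
invertible almost everywhere, and for all bounded intervals $\Delta\subseteq(0,T)$
\begin{equation}\label{A2}
\frac1{|\Delta|}\int_\Delta m'(t)^{-1}dt\le 256\,\kappa^3
\Big(\frac1{|\Delta|}\int_\Delta m'(t)dt\Big)^{-1}.
\end{equation}
\end{thm}

Inequality \eqref{A2} is the matrix Muckenhoupt condition \cite{TV97}. Its relevance to the scalar
problem was discovered in \cite{B18}. Our constant does not depend on $d$, which is what allows us
to reach $d=\infty$. This case covers, for example, convolution operators on cylinders
$(0,T)\times\Omega$ with an arbitrary measurable $\Omega\subseteq\mathbb R^n$.

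To answer question (ii), let $d=1$ and $T=1$. Denote by $\cD_k$ the $\sigma$-algebra generated by
the dyadic intervals of length $2^{-k}$, by $Q_k$ the conditional expectation given $\cD_k$ and set
$Q_{-1}:=0$. A sequence $\lambda=(\lambda_k)_{k\ge0}$ in $[a,b]$ defines the Haar multiplier
\begin{equation}\label{Haar}
S^\lambda:=\sum_{k=0}^\infty\lambda_k(Q_k-Q_{k-1}),
\end{equation}
which satisfies \eqref{ab}. Let $m^\lambda$ be its bracket.

\begin{thm}\label{thm2}
The spectral measure $E$, associated with $S^\lambda$, has multiplicity one and maximal type
$dm^\lambda$. For two sequences $\lambda$ and $\widetilde\lambda$ in $[a,b]$, the measures
$dm^\lambda$ and $dm^{\widetilde\lambda}$ are equivalent if
\begin{equation}\label{series}
\sum_{k=0}^\infty\Big(\log\frac{\lambda_{k+1}}{\lambda_k}
-\log\frac{\widetilde\lambda_{k+1}}{\widetilde\lambda_k}\Big)^2<\infty,
\end{equation}
and mutually singular otherwise. In particular, $S^\lambda$ is factorable if and only if
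$$
\sum_{k=0}^\infty(\lambda_{k+1}-\lambda_k)^2<\infty .
$$
\end{thm}

For instance, the operator $2I+\sum_k(-1)^k(Q_k-Q_{k-1})$, which has just two eigenvalues, is not
factorable. The compact perturbations and the change of multiplicity, whose existence is due to
Larson \cite{L85}, can also be made explicit.

\begin{cor}\label{cor}
Fix $\eps\in(0,1)$ and for $j=1,2,\dots$ let
$$
\lambda^j_k:=1+\frac{\eps}{j}\,\frac{(-1)^k}{\sqrt{k+1}},\qquad k\ge0 .
$$
None of the operators $S^{\lambda^j}$ is factorable. For any $d\le\infty$ the operator
$R:=\bigoplus_{j=1}^d(S^{\lambda^j})^{1/2}$ maps the nest $\{L^2_t\}$ of multiplicity $d$ onto a
nest of multiplicity one, while $R-I$ is compact and $\|R-I\|\le\eps$.
\end{cor}

\section{Proof of Theorem \ref{thm1}}

We will verify the criterion \eqref{crit}. The main estimate for the bracket is derived in Section
\ref{sec:2.1}. In Section \ref{sec:2.2} it is shown to imply that $E$ is absolutely continuous and
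has multiplicity at least $d$. The opposite bound for the multiplicity is proved in Section
\ref{sec:2.3}.

It suffices to consider $T<\infty$. Indeed, for any finite $t_0<T$ the operator
$S^{1/2}S_{t_0}^{-1/2}$ maps $L^2_{t_0}$ unitarily onto $\ran E_{t_0}$ and carries
$S_{t_0}^{1/2}L^2_t$ onto $\ran E_t$ for $t\le t_0$. Hence on $(0,t_0)$ the type and multiplicity
of $E$, as well as the bracket, are the same as for the Wiener--Hopf operator $S_{t_0}$.

\subsection{An estimate for the bracket}\label{sec:2.1}
Throughout this subsection $d<\infty$. Define
$$
Jf(s):=\int_s^Tf(r)dr\quad\text{and}\quad K:=S^{1/2}JS^{-1/2}.
$$
The operator $K$ is compact and has dense range. It leaves $\ran E_t$ invariant, since
$JL^2_t\subseteq L^2_t$. The first lemma is the form of \eqref{psi} which survives without any
regularity. It is a version of the classical operator identity for difference kernels \cite{S96}.

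\begin{lem}\label{lem:rank}
There is a linear map $v:\cE\to L^2_T$ such that
\begin{equation}\label{rank}
K+K^*=uv^*+vu^* .
\end{equation}
\end{lem}

\begin{proof}
Let $D:=SJ+J^*S$ and let $\eta$ be a smooth function with compact support in $(0,T)$. For
$f=-\eta'$ we have $Jf=\eta$ and, by \eqref{WH},
$$
\langle Df,f\rangle=-2\re\langle S\eta,\eta'\rangle
=\frac d{dh}\langle S\tau_h\eta,\tau_h\eta\rangle\Big|_{h=0+}=0 .
$$
Such functions $f$ are dense in the orthogonal complement of the constants. Hence
$(I-\Pi)D(I-\Pi)=0$, where $\Pi:=T^{-1}\one\one^*$, that is,
$$
D=\one k^*+k\one^*\quad\text{with}\quad k:=T^{-1}\big(D-\tfrac12\Pi D\big)\one .
$$
Since $K+K^*=S^{-1/2}DS^{-1/2}$, identity \eqref{rank} holds with $v:=S^{-1/2}k$.
\end{proof}

For an interval $\Delta=(s,t]$ put $E_\Delta:=E_t-E_s$ and let $K_\Delta$ be the compression of $K$
to $\cH_\Delta:=\ran E_\Delta$. The next lemma shows that, whatever the length and location of
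$\Delta$, this operator behaves as integration over $\Delta$.

\begin{lem}\label{lem:local}
For any interval $\Delta$ the following assertions hold:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item\label{loc:a} $\|K_\Delta\|\le\sqrt\kappa\,|\Delta|$;
\item\label{loc:b} $\|(I+zK_\Delta)\phi\|\ge\kappa^{-1/2}\|\phi\|$ for all $z\ge0$ and
$\phi\in\cH_\Delta$;
\item\label{loc:c} there is a subspace $\cL\subseteq\cH_\Delta$ of dimension $d$ such that
$$
\langle(K_\Delta+K_\Delta^*)\phi,\phi\rangle\ge\frac{|\Delta|}{4\kappa}\|\phi\|^2,
\qquad\phi\in\cL .
$$
\end{enumerate}
\end{lem}

\begin{proof}
For $f\in L^2(\Delta;\cE)$ let $Xf:=E_\Delta S^{1/2}f$. The operator $E_\Delta S^{1/2}$ maps
$L^2_t$ onto $\cH_\Delta$ and annihilates $L^2_s$, so $X$ is onto $\cH_\Delta$. Moreover,
$\|Xf\|=\inf_{h\in L^2_s}\|S^{1/2}(f-h)\|$ and thus
\begin{equation}\label{X}
a\|f\|^2\le\|Xf\|^2\le b\|f\|^2 .
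\end{equation}
Let $J_\Delta f(r):=\int_r^tf(r')dr'$, $r\in\Delta$. Since $E_\Delta KE_s=0$ and
$Jf-J_\Delta f\in L^2_s$,
$$
K_\Delta Xf=E_\Delta KS^{1/2}f=E_\Delta S^{1/2}Jf=XJ_\Delta f .
$$
Therefore $K_\Delta=XJ_\Delta X^{-1}$ with $\|X\|\|X^{-1}\|\le\sqrt\kappa$. Now \eqref{loc:a}
follows from $\|J_\Delta\|\le|\Delta|$, and \eqref{loc:b} from
$2\re\langle J_\Delta f,f\rangle=|\int_\Delta f|^2\ge0$.

To prove \eqref{loc:c}, take $z:=4\kappa/|\Delta|$ and $f(r):=e^{z(t-r)}x$ with $x\in\cE$. Then
$(I-zJ_\Delta)f\equiv x$ on $\Delta$ and
$$
\|f\|^2=\frac{e^{2z|\Delta|}-1}{2z}|x|^2\ge(1+z|\Delta|)|\Delta||x|^2
\ge4\kappa\|(I-zJ_\Delta)f\|^2 .
$$
The vectors $\phi=Xf$ form a subspace of dimension $d$ and, by \eqref{X}, satisfy
$\|(I-zK_\Delta)\phi\|\le\frac12\|\phi\|$. Consequently
$z\re\langle K_\Delta\phi,\phi\rangle\ge\frac12\|\phi\|^2$, as claimed.
\end{proof}

In \eqref{psi} the derivative of the bracket appears together with its reciprocal. The counterpart
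of this fact is that the measure $v^*E_\Delta v$ is comparable to $|\Delta|^2m(\Delta)^{-1}$,
once $v$ is suitably chosen. Additivity of this measure in $\Delta$ gives the key estimate.

\begin{lem}\label{lem:key}
Let an interval $\Delta$ be partitioned into intervals $\Delta_1,\dots,\Delta_N$. Then for any
$x_1,\dots,x_N\in\cE$ and $\bar x:=|\Delta|^{-1}\sum_j|\Delta_j|x_j$,
\begin{equation}\label{key}
\langle m(\Delta)\bar x,\bar x\rangle\le256\,\kappa^3\sum_{j=1}^N\langle m(\Delta_j)x_j,x_j\rangle .
\end{equation}
\end{lem}

\begin{proof}
Identity \eqref{rank} is preserved if $v$ is replaced with $v+uY$, where $Y^*=-Y$. Define
$$
l_Y(\Delta):=(v+uY)^*E_\Delta(v+uY).
$$
We claim that for every interval $\Delta$ the matrix $m(\Delta)$ is invertible and
\begin{align}
l_Y(\Delta)&\ge(8\kappa)^{-2}|\Delta|^2m(\Delta)^{-1}\quad\text{for all $Y$},\label{low}\\
l_Y(\Delta)&\le4\kappa|\Delta|^2m(\Delta)^{-1}\quad\text{for some $Y=Y(\Delta)$}.\label{up}
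\end{align}

Let $B:=K_\Delta+K_\Delta^*$ and let $\cL$ be the subspace from Lemma \ref{lem:local}\eqref{loc:c}.
For a nonzero $\phi\in\cL$ we have
$0<\langle B\phi,\phi\rangle=2\re\langle u^*\phi,v^*\phi\rangle$. Thus $u^*$ is injective on $\cL$
and maps it onto $\cE$. Hence $m(\Delta)=u^*E_\Delta u$ is invertible. Put
$$
G:=m(\Delta)^{1/2},\qquad p:=E_\Delta uG^{-1},\qquad q:=E_\Delta(v+uY)G,
$$
so that
$$
p^*p=I,\qquad q^*q=G\,l_Y(\Delta)\,G,\qquad B=pq^*+qp^* .
$$
For $\phi\in\cL$,
$$
\frac{|\Delta|}{4\kappa}\|\phi\|^2\le\langle B\phi,\phi\rangle\le2\|\phi\|\,|q^*\phi| .
$$
Therefore any $x\in\cE$ has the form $x=q^*\phi$ with $\phi\in\cL$ and
$\|\phi\|\le8\kappa|x|/|\Delta|$. Since $|x|^2=\langle\phi,qx\rangle\le\|\phi\|\|qx\|$, we get
$\|qx\|\ge|\Delta||x|/(8\kappa)$, which is \eqref{low}.

Further, $p^*q=G^{-1}u^*E_\Delta vG+GYG$, where $GYG$ runs over all skew-Hermitian matrices.
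Choose $Y$ so that $p^*q$ is Hermitian. Then $Bp=pp^*q+q$ and $p^*Bp=2p^*q$, and hence
$$
q=\big(I-\tfrac12pp^*\big)Bp .
$$
By Lemma \ref{lem:local}\eqref{loc:a}, $\|q\|\le\|B\|\le2\sqrt\kappa|\Delta|$, which is \eqref{up}.

Now fix $Y=Y(\Delta)$ and apply \eqref{low} with this $Y$ to each $\Delta_j$. For any $y\in\cE$,
$$
|\Delta_j||\langle x_j,y\rangle|
\le8\kappa\langle m(\Delta_j)x_j,x_j\rangle^{1/2}\langle l_Y(\Delta_j)y,y\rangle^{1/2}.
$$
Summing over $j$ and using the Cauchy--Schwarz inequality, the equality
$\sum_jl_Y(\Delta_j)=l_Y(\Delta)$ and \eqref{up}, we obtain
$$
|\langle\bar x,y\rangle|\le16\kappa^{3/2}
\Big(\sum_j\langle m(\Delta_j)x_j,x_j\rangle\Big)^{1/2}\langle m(\Delta)^{-1}y,y\rangle^{1/2}.
$$
The choice $y=m(\Delta)\bar x$ gives \eqref{key}.
\end{proof}

\subsection{Absolute continuity}\label{sec:2.2}
From here on $d=\infty$ is allowed. For a finite dimensional subspace $\cF\subseteq\cE$ let
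$m_\cF(t)$ be the compression of $m(t)$ to $\cF$.

\begin{lem}\label{lem:ac}
The function $m_\cF$ is absolutely continuous. Its derivative is invertible almost everywhere and
satisfies \eqref{A2}.
\end{lem}

\begin{proof}
Let us first check that $m_\cF$ satisfies \eqref{key}. If $d<\infty$, this is contained in Lemma
\ref{lem:key}. Otherwise take finite dimensional subspaces
$\cF\subseteq\cE_1\subseteq\cE_2\subseteq\dots$ with dense union. The compression of $S$ to
$L^2((0,T);\cE_n)$ is a Wiener--Hopf operator with the same bounds \eqref{ab}, and so its bracket
$m^{(n)}$ satisfies \eqref{key}. By the variational formula \eqref{sup},
$$
\langle m^{(n)}(t)x,x\rangle\xrightarrow[n\to\infty]{}\langle m(t)x,x\rangle,\qquad x\in\cF,
$$
and \eqref{key} passes to the limit.

Write $C:=256\kappa^3$. Step functions are dense in $L^2(dt+d\trace m_\cF)$, and hence \eqref{key}
extends to all bounded Borel functions $\phi:\Delta\to\cF$:
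\begin{equation}\label{avg}
\langle m_\cF(\Delta)\bar\phi,\bar\phi\rangle\le C\int_\Delta\langle dm_\cF(t)\phi(t),\phi(t)\rangle,
\qquad\bar\phi:=\frac1{|\Delta|}\int_\Delta\phi(t)dt .
\end{equation}
Let $w$ be the density of the absolutely continuous part of $dm_\cF$ and let $\mathcal N$ be a
Lebesgue null set carrying its singular part. Take $\phi$ equal to $x\in\cF$ off $\mathcal N$ and
to zero on $\mathcal N$. Then $\bar\phi=x$ and \eqref{avg} gives
$m_\cF(\Delta)\le C\int_\Delta w(t)dt$. This holds for all intervals, so the singular part vanishes.

Next take $\phi(t)=(w(t)+\delta I)^{-1}y$ with $\delta>0$ and $y\in\cF$, and let $W_\delta$ be the
average of $(w+\delta I)^{-1}$ over $\Delta$. Then \eqref{avg} implies
$W_\delta m_\cF(\Delta)W_\delta\le C|\Delta|W_\delta$. If $m_\cF(\Delta)$ is invertible, this is
equivalent to
$$
W_\delta\le C|\Delta|\,m_\cF(\Delta)^{-1}.
$$
Since $m(T)\ge(T/b)I$, we can use this bound with $\Delta=(0,T]$, and letting $\delta\to0$ shows
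that $w$ is invertible almost everywhere. Consequently $m_\cF(\Delta)$ is invertible for all
$\Delta$, and the same limit gives \eqref{A2}.
\end{proof}

With $\cF=\cE$ this proves the second assertion of Theorem \ref{thm1}. So far only the vectors $ux$
have been examined, but modulation produces enough others.

\begin{lem}\label{lem:E}
The spectral measure $E$ is absolutely continuous and has multiplicity at least $d$ almost
everywhere.
\end{lem}

\begin{proof}
Let $U_\omega$ be multiplication by $e^{i\omega s}$, $\omega\in\mathbb R$. It commutes with $P_t$,
and $U_\omega^*SU_\omega$ is a Wiener--Hopf operator satisfying \eqref{ab}. If $m_\omega$ is the
bracket of this operator, then by \eqref{sup}
$$
\|E_tS^{-1/2}U_\omega\one x\|^2=\langle m_\omega(t)x,x\rangle,\qquad x\in\cE,
$$
and this function of $t$ is absolutely continuous by Lemma \ref{lem:ac}. The vectors
$S^{-1/2}U_\omega\one x$ span a dense subspace of $L^2_T$, and so $E$ is absolutely continuous.

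By the spectral theorem we can now identify $L^2_T$ with a direct integral
\begin{equation}\label{dirint}
\int_{(0,T)}^\oplus\cH(t)\,dt,\qquad\cH(t)\subseteq\ell^2,
\end{equation}
in which $E_t$ is multiplication by the indicator of $(0,t]$ and $\dim\cH(t)$ is the multiplicity
function. If $\cF\subseteq\cE$ is finite dimensional, then $(ux)(t)=\beta_\cF(t)x$ for $x\in\cF$,
with linear maps $\beta_\cF(t):\cF\to\cH(t)$. By \eqref{mE},
$m_\cF'(t)=\beta_\cF(t)^*\beta_\cF(t)$. This matrix is invertible by Lemma \ref{lem:ac}, and hence
$\dim\cH(t)\ge\dim\cF$ almost everywhere.
\end{proof}

For $d=\infty$ the proof of Theorem \ref{thm1} is complete, in view of \eqref{crit}.

\subsection{The multiplicity}\label{sec:2.3}
Let $d<\infty$ again. In the representation \eqref{dirint} the map $(u,v):\cE\oplus\cE\to L^2_T$
acts as $y\mapsto\beta(\cdot)y$, where $\beta(t):\cE\oplus\cE\to\cH(t)$ and $\|\beta(\cdot)\|$ is
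square integrable. Define
$$
\Sigma:=\begin{pmatrix}0&I\\I&0\end{pmatrix}.
$$
The following formula, which generalizes \eqref{psi}, is an instance of the triangular model of a
Volterra operator (see, e.g., \cite{GK70}).

\begin{lem}\label{lem:model}
In the representation \eqref{dirint},
\begin{equation}\label{model}
(K\phi)(r)=\beta(r)\Sigma\int_r^T\beta(s)^*\phi(s)ds,
\end{equation}
and $\ran\beta(t)=\cH(t)$ almost everywhere.
\end{lem}

\begin{proof}
The right hand side of \eqref{model} defines a Hilbert--Schmidt operator $K_0$, which leaves
$\ran E_t$ invariant and satisfies $K_0+K_0^*=uv^*+vu^*$. By \eqref{rank} the compact operator
$K-K_0$ is skew-adjoint. As it leaves $\ran E_t$ invariant, it commutes with $E_t$. If it were
nonzero, it would have a finite dimensional eigenspace, invariant under all $E_t$. The trace of
$E_t$ on this eigenspace would be a continuous, integer valued and nonconstant function of $t$,
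which is impossible. Hence $K=K_0$.

The functions $\phi$ with $\phi(t)\in\ran\beta(t)$ almost everywhere form a closed subspace. It
contains the dense range of $K$, and the second assertion follows.
\end{proof}

It remains to see that only $d$ of the $2d$ possible dimensions are present.

\begin{lem}\label{lem:mult}
For almost every $t$ we have $\beta(t)\Sigma\beta(t)^*\ge0$ and $\dim\cH(t)\le d$.
\end{lem}

\begin{proof}
By the Lebesgue differentiation theorem, for almost every $t$ the functions
$\beta_\eps(\tau):=\beta(t+\eps\tau)$, $\tau\in(0,1)$, converge to the constant $\beta(t)$ in
$L^2(0,1)$ as $\eps\downarrow0$. Fix such a point and suppose that the finite rank operator
$\beta(t)\Sigma\beta(t)^*$ has an eigenvalue $-\gamma<0$ with a unit eigenvector $\xi$. Then
$\xi=\beta(t)y$ for some $y$.

Let $z>0$ and $\Delta:=(t,t+\eps]$, and define $\phi_\eps\in\cH_\Delta$ by
$$
\phi_\eps(t+\eps\tau):=e^{z\gamma(1-\tau)}\beta_\eps(\tau)y,\qquad\tau\in(0,1).
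$$
As a function of $\tau$, it converges in $L^2(0,1)$ to $\phi_0(\tau):=e^{z\gamma(1-\tau)}\xi$.
By \eqref{model}, in the same sense
$$
\frac z\eps(K_\Delta\phi_\eps)(t+\eps\tau)\xrightarrow[\eps\to0]{}
z\beta(t)\Sigma\beta(t)^*\int_\tau^1\phi_0(\tau')d\tau'=\xi-\phi_0(\tau).
$$
Applying Lemma \ref{lem:local}\eqref{loc:b} with $z/\eps$ in place of $z$ and passing to the limit
gives $\|\phi_0\|_{L^2(0,1)}\le\sqrt\kappa$. This is false for large $z$, and so
$\beta(t)\Sigma\beta(t)^*\ge0$.

In other words, the quadratic form of $\Sigma$ is nonnegative on
$\ran\beta(t)^*\subseteq\cE\oplus\cE$. Since this form is negative definite on a subspace of
dimension $d$, the rank of $\beta(t)$ is at most $d$. By Lemma \ref{lem:model} this rank equals
$\dim\cH(t)$.
\end{proof}

Lemmas \ref{lem:E} and \ref{lem:mult} verify \eqref{crit} for $d<\infty$, and Theorem \ref{thm1}
is proved. \qed

\section{Proof of Theorem \ref{thm2}}

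For Haar multipliers the bracket can be computed, one scale at a time. The role of the Riccati
equation in \cite{ChK} is played here by a recursion of linear fractional maps, derived in Section
\ref{sec:3.1}. The dichotomy is deduced from it in Section \ref{sec:3.2}.

\subsection{A recursion for the bracket}\label{sec:3.1}
Since $S^\lambda1=\lambda_0$, we have $m^\lambda(1)=1/\lambda_0$, and
$\mu:=\lambda_0\,dm^\lambda$ is a probability measure on $(0,1]$. Put
$r_k:=\lambda_{k+1}/\lambda_k$ and for $t\in(0,1]$ let $\Delta_k(t)$ be the dyadic interval of
length $2^{-k}$ which contains $t$.

\begin{lem}\label{lem:cascade}
All dyadic intervals have positive measure $\mu$. The mass of $\Delta_k(t)$ is divided between its
left and right halves in the proportion $1:q_k(t)$, where $q_0=r_0$ and
\begin{equation}\label{rec}
q_{k+1}=r_{k+1}\cdot
\begin{cases}
2q_k/(1+q_k) & \text{if $t$ is in the left half of $\Delta_k(t)$},\\
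(1+q_k)/2 & \text{if $t$ is in the right half of $\Delta_k(t)$}.
\end{cases}
\end{equation}
Moreover, $1/\kappa\le q_k\le\kappa$.
\end{lem}

\begin{proof}
Let $S^{(k)}$ be the multiplier \eqref{Haar} with the sequence $(\lambda_k,\lambda_{k+1},\dots)$,
let $m_k$ be its bracket and $F_k:=\lambda_km_k$, so that $F_k(1)=1$. We have
\begin{equation}\label{split}
S^{(k)}=\widehat S+(\lambda_k-\lambda_{k+1})Q_0,
\end{equation}
where $\widehat S$ corresponds to the sequence $(\lambda_{k+1},\lambda_{k+1},\lambda_{k+2},\dots)$.
The operator $\widehat S$ is the direct sum of two rescaled copies of $S^{(k+1)}$, acting on the
two halves of $(0,1]$. Therefore its bracket is $\widehat m=\widehat F/\lambda_{k+1}$, where
\begin{equation}\label{Fhat}
\widehat F(t)=
\begin{cases}
\frac12F_{k+1}(2t), & t\le\frac12,\\[2pt]
\frac12+\frac12F_{k+1}(2t-1), & t\ge\frac12 .
\end{cases}
\end{equation}
If $\widehat g$ solves equation \eqref{geq} for $\widehat S$, then by \eqref{split} the function
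$S^{(k)}_t\widehat g(\cdot,t)$ equals the constant $1+(\lambda_k-\lambda_{k+1})\widehat m(t)$ on
$(0,t)$. This constant is nonzero, since $S^{(k)}_t$ is invertible. Dividing by it and integrating,
we obtain
$$
m_k(t)=\frac{\widehat m(t)}{1+(\lambda_k-\lambda_{k+1})\widehat m(t)},
$$
or, equivalently,
\begin{equation}\label{Fk}
F_k=\Phi_{r_k}\circ\widehat F,\qquad\text{where}\quad\Phi_\rho(x):=\frac x{x+\rho(1-x)} .
\end{equation}
Note that $\Phi_\rho\circ\Phi_{\rho'}=\Phi_{\rho\rho'}$ for $\rho,\rho'>0$.

We will show by induction that each dyadic interval $\Delta=(s,s+2^{-k}]$ has positive measure and
that for some $\rho=\rho(\Delta)>0$
\begin{equation}\label{ind}
\mu\big((s,s+2^{-k}\tau]\big)=\mu(\Delta)\,\Phi_\rho\big(F_k(\tau)\big),\qquad\tau\in[0,1].
\end{equation}
For $k=0$ this holds with $\rho=1$. Assuming \eqref{ind}, put $q:=\rho r_k$. By \eqref{Fk} the right
hand side of \eqref{ind} equals $\mu(\Delta)\Phi_q(\widehat F(\tau))$. Since
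$\widehat F(\frac12)=\frac12$, the halves of $\Delta$ receive the fractions $1/(1+q)$ and $q/(1+q)$
of its mass. A direct calculation gives
\begin{align*}
\Phi_q\Big(\frac x2\Big)&=\frac1{1+q}\,\Phi_{2q/(1+q)}(x),\\
\Phi_q\Big(\frac{1+x}2\Big)&=\frac1{1+q}+\frac q{1+q}\,\Phi_{(1+q)/2}(x).
\end{align*}
In view of \eqref{Fhat}, this shows that \eqref{ind} holds for the left half with $\rho=2q/(1+q)$
and for the right half with $\rho=(1+q)/2$. This completes the induction and proves \eqref{rec}.

Finally, let $\sigma_k:=\lambda_{k+1}/q_k$. Then $\sigma_0=\lambda_0$ and, by \eqref{rec},
$\sigma_{k+1}$ is either the arithmetic or the harmonic mean of $\sigma_k$ and $\lambda_{k+1}$.
Hence $\sigma_k\in[a,b]$ for all $k$, which implies the bounds for $q_k$.
\end{proof}

\begin{rem}
For constant $r_k$, equations \eqref{Fhat} and \eqref{Fk} become functional equations of the type
studied by de Rham \cite{dR57}. Under \eqref{ab} the only possible constant value is $1$, so in our
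setting singularity has to come from oscillations of $r_k$.
\end{rem}

The next lemma shows that the bracket carries all the information about $E$.

\begin{lem}\label{lem:cyclic}
The vector $u=(S^\lambda)^{-1/2}1$ is cyclic for $E$.
\end{lem}

\begin{proof}
Fix $k$ and let $t$ be a multiple of $2^{-k}$. The space $\ran Q_k$ has dimension $2^k$ and is
invariant under $P_t$, $S^\lambda$ and $(S^\lambda)^{1/2}$. The invertible operator $S^\lambda_t$
maps the finite dimensional space $P_t\ran Q_k$ into, and hence onto, itself. Therefore
$g(\cdot,t)\in\ran Q_k$ and, by \eqref{mE}, $E_tu\in\ran Q_k$.

It follows that the $2^k$ vectors $E_\Delta u$, where $\Delta$ runs over the dyadic intervals of
length $2^{-k}$, lie in $\ran Q_k$. They are orthogonal, and they are nonzero because
$\|E_\Delta u\|^2=m^\lambda(\Delta)>0$. So they span $\ran Q_k$, and the union of these spaces is
dense.
\end{proof}

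By \eqref{mE} the spectral measure of this cyclic vector is $dm^\lambda$, which proves the first
assertion of Theorem \ref{thm2}.

\subsection{The dichotomy}\label{sec:3.2}
We follow Kakutani's method \cite{K48}, in its form for dependent variables \cite{KLS77}.
Objects that correspond to $\widetilde\lambda$ are marked by a tilde, and $c$, $C$ stand for
positive constants that depend only on $\kappa$. Let
$$
\gamma_k:=\log r_k-\log\widetilde r_k,\qquad\Gamma_n:=\sum_{k<n}\gamma_k^2,
\qquad p_k(t):=\frac1{1+q_k(t)} .
$$
Although $p_k$ depends on all the previous binary digits of $t$, the relevant sum obeys bounds that
do not depend on $t$.

\begin{lem}\label{lem:sum}
For all $t\in(0,1]$ and $n\ge1$,
$$
c\,\Gamma_n\le\sum_{k<n}\big(p_k(t)-\widetilde p_k(t)\big)^2\le C\,\Gamma_n .
$$
\end{lem}

\begin{proof}
In terms of $x_k:=\log q_k$ the recursion \eqref{rec} reads $x_{k+1}=\log r_{k+1}+h_\pm(x_k)$, where
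$$
h_-(x):=\log\frac{2e^x}{1+e^x},\qquad h_+(x):=\log\frac{1+e^x}2 .
$$
The sign is determined by $t$ and is the same for both sequences. On the interval
$|x|\le\log\kappa$, which contains $x_k$ and $\widetilde x_k$, we have
$0<h_\pm'(x)\le\theta:=\kappa/(1+\kappa)$. Hence $y_k:=x_k-\widetilde x_k$ satisfies
$$
y_0=\gamma_0,\qquad|y_{k+1}-\gamma_{k+1}|\le\theta|y_k| .
$$
Thus $\|y-\gamma\|\le\theta\|y\|$ in the Euclidean norm over the indices $k<n$, and consequently
$$
\tfrac12\|\gamma\|\le\|y\|\le(1+\kappa)\|\gamma\| .
$$
The claim follows, since the derivative of $1/(1+e^x)$ is bounded and bounded away from zero on
$|x|\le\log\kappa$.
\end{proof}

Consider the ratios $Z_n(t):=\mu(\Delta_n(t))/\widetilde\mu(\Delta_n(t))$ and let $\widetilde\E$
denote expectation under $\widetilde\mu$. The sequence $Z_n$ is a martingale with respect to
$(\cD_n)$. It converges $\widetilde\mu$-almost surely to the density of the part of $\mu$ which is
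absolutely continuous with respect to $\widetilde\mu$. The functions $p_k$ and $\widetilde p_k$ are
$\cD_k$-measurable and take values in $[1-\theta,\theta]$, and by Lemma \ref{lem:cascade}
\begin{align*}
\widetilde\E\big(\sqrt{Z_{k+1}/Z_k}\,\big|\,\cD_k\big)
&=\sqrt{p_k\widetilde p_k}+\sqrt{(1-p_k)(1-\widetilde p_k)}\le1-\tfrac14(p_k-\widetilde p_k)^2,\\
\widetilde\E\big((Z_{k+1}/Z_k)^2\,\big|\,\cD_k\big)
&=1+\frac{(p_k-\widetilde p_k)^2}{\widetilde p_k(1-\widetilde p_k)}\le1+C(p_k-\widetilde p_k)^2 .
\end{align*}
Therefore both
$$
\sqrt{Z_n}\exp\Big(\frac14\sum_{k<n}(p_k-\widetilde p_k)^2\Big)\quad\text{and}\quad
Z_n^2\exp\Big(-C\sum_{k<n}(p_k-\widetilde p_k)^2\Big)
$$
are supermartingales that start at $1$, and Lemma \ref{lem:sum} gives
$$
\widetilde\E\sqrt{Z_n}\le e^{-c\Gamma_n}\quad\text{and}\quad\widetilde\E Z_n^2\le e^{C\Gamma_n}.
$$
If the series in \eqref{series} diverges, the first bound and Fatou's lemma show that
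$\lim_nZ_n=0$, that is, $\mu\perp\widetilde\mu$. If it converges, then $Z_n$ is bounded in
$L^2(\widetilde\mu)$ and so $\mu\ll\widetilde\mu$. By symmetry the two measures are then equivalent.

For a constant sequence $\widetilde\lambda$, the operator $S^{\widetilde\lambda}$ is a multiple of
the identity and $\widetilde\mu$ is the Lebesgue measure. Since $|\log r_k|$ is comparable to
$|\lambda_{k+1}-\lambda_k|$, the last assertion of Theorem \ref{thm2} follows from \eqref{crit}.
\qed

\begin{proof}[Proof of Corollary \ref{cor}]
All the sequences take values in $[1-\eps,1+\eps]$ and
$$
\log\frac{\lambda^j_{k+1}}{\lambda^j_k}=\frac{2\eps}j\,\frac{(-1)^{k+1}}{\sqrt k}+O(1/k),
\qquad k\to\infty .
$$
By Theorem \ref{thm2} the measures $dm^{\lambda^j}$ are singular with respect to the Lebesgue
measure and to each other. The projection onto $RL^2_t$ is the direct sum of the projections $E_t$,
associated with $S^{\lambda^j}$. A direct sum of spectral measures of multiplicity one with mutually
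singular types has multiplicity one. Finally, $R-I$ is diagonal in the Haar basis, and its
eigenvalues $(\lambda^j_k)^{1/2}-1$ correspond to finite dimensional blocks, do not exceed $\eps$ in
absolute value and tend to zero as $j+k\to\infty$.
\end{proof}

\section{A concluding remark}

The multipliers \eqref{Haar} commute with digitwise addition modulo $2$, so they are convolution
operators on the dyadic group. If $\lambda_k$ decreases to $\lambda_\infty>0$, then
$$
S^\lambda=\lambda_\infty I+\sum_{k=0}^\infty(\lambda_k-\lambda_{k+1})Q_k
$$
is the covariance of a mixed noise: white noise plus independent noises which are constant on dyadic
intervals. By Theorem \ref{thm2} such mixtures are always factorable, whereas general convolutions
on this group are not. Thus Theorem \ref{thm1} is not a consequence of invariance under an arbitrary
group of translations. What the real line contributes is the identity \eqref{rank}, whose rank is at
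most $2d$. We do not know whether every operator satisfying \eqref{ab}, for which $SJ+J^*S$ has
finite rank, is factorable.

\end{document}
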